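\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Long Time Evolution of Phase Oscillator Systems with Heterogeneous Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ott and Antonsen showed that phase oscillators with Lorentzian
frequencies and a common sinusoidal forcing are attracted to a reduced
manifold of Poisson kernels. We treat populations in which the forcing
also depends on the parameter that labels the oscillators, and in which
neither this dependence nor the initial state need be analytic. For
phase velocities that are monotone and almost everywhere differentiable
in the label, uniformly in time, we give a necessary and sufficient
condition for every initial density to approach the reduced solution.
If, in addition, the derivative is Dini continuous, {\it all} limit
states lie on the manifold. For strictly monotone $C^s$ dependence and
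regular data, the error in the order parameter is $O(t^{1-s})$. Exactly
solvable examples show that Lipschitz dependence is not enough, that the
Dini condition cannot be weakened, and that the exponent is optimal.
\end{abstract}

\maketitle

{\bf
The Ott--Antonsen reduction is often applied to networks and neuronal
populations whose members feel different mean fields. Its justification,
however, rests on continuing the equations to complex values of the
heterogeneous parameter, which is impossible when the local field is only
a differentiable function of that parameter. In this paper we prove
attraction to the reduced manifold without such a continuation. What
replaces analyticity is an ordering property: at any given phase, an
oscillator with a larger parameter must move at least as fast as one with
a smaller parameter. We also determine how much smoothness is needed.
There turn out to be two different thresholds, one for the population to
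forget its initial phases and a higher one for its limit states to lie on
the manifold.}

\section{Introduction}
Large populations of sinusoidally forced phase oscillators have an
invariant manifold $M$, on which the phases of each type of oscillator
are distributed according to a Poisson kernel \cite{OA08}. The usefulness
of $M$ depends on its being attracting. Ott and Antonsen \cite{OA09}
showed this for a Lorentzian frequency distribution and initial states
analytic in a half plane of complex frequency. Ott, Hunt and Antonsen
\cite{OHA} reduced the requirement to analyticity in a strip. Further
treatments, including exponential estimates in analytic norms, appear in
Refs.~\cite{Mirollo,DF,CP}, and Ref.~\cite{EM} shows that the attraction
can hold only in a weak sense. In these works all oscillators of a
population feel the same forcing.

Many applications are not of this form. Examples are networks with
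correlated frequencies and couplings \cite{GG,Zhang}, and theta or
quadratic integrate-and-fire neurons \cite{Luke,MPR}. Pikovsky and
Rosenblum \cite{PR} argued, from the case of harmonic forcing, that smooth
dependence on an oscillator label should still produce attraction, and the
lack of a proof was pointed out in Ref.~\cite{MPR}. The closest results we
know are those of Pietras and Daffertshofer \cite{PD}, who adapted the
argument of Ref.~\cite{OA09} to a Lorentzian label entering the frequency
linearly, and of Pietras, Cestnik and Pikovsky \cite{PCP}, for neurons with
Lorentzian inputs. Both rely on analytic continuation in the label.

Two questions therefore arise when the dependence on the label is not
analytic. Does every solution approach the reduced solution driven by the
same forcing? Do the limit states lie on $M$? We answer both for
velocities that are monotone in the label, allowing arbitrary integrable
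initial densities. The first question is settled by a necessary and
sufficient condition, under a differentiability assumption alone. The
second has a positive answer under a Dini condition, which is sharp. We
also obtain the optimal rate of convergence.

Several of our tools are borrowed. The M\"obius structure of the flow is
described in Ref.~\cite{MMS}. The use of monotonicity together with almost
holomorphic extensions comes from the work of Avila and Krikorian on
cocycles \cite{AK}, and our boundary value argument is of the kind used by
Nagel and Rudin \cite{NR}. The orbit-dependent scale $1/L$ used below is
modeled on one from the spectral theory of Schr\"odinger operators
\cite{JL}, and the covering argument on Ref.~\cite{KW}.

\section{Formulation}
Let the oscillators carry a label $\eta$ in an open set $U$ of the real
line. Their distribution $F(\theta,\eta,t)$ is transported according to
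\begin{gather}
\frac{\partial F}{\partial t}+\frac{\partial}{\partial\theta}(vF)=0,
\label{eq:cont}\\
v=\Omega(\eta,t)+\frac{1}{2i}\left[H(\eta,t)e^{-i\theta}
-H^*(\eta,t)e^{i\theta}\right].
\label{eq:v}
\end{gather}
Here $\Omega$ (real) and $H$ are Borel functions, locally integrable in
$t$ for each $\eta$. The initial state $F_0$ is any probability density,
and $g(\eta)=\int F\,d\theta$ is independent of time. The order parameters
are $r_n(t)=\iint e^{in\theta}F\,d\theta\,d\eta$. The problem of
Ref.~\cite{OA09} is the case $\eta=\omega$, $\Omega=\omega$, $H=H(t)$. As
in that paper, we regard the coefficients as given, so that our
conclusions apply however they are generated, self-consistently or
otherwise.

The variable $z=e^{i\theta}$ obeys the Riccati equation
\begin{equation}
\frac{dz}{dt}=i\Omega z+\frac12\left(H-H^*z^2\right),
\label{eq:ric}
\end{equation}
whose flow consists of M\"obius maps of the unit disc. Let
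\[
P_a(\theta)=\frac{1}{2\pi}\frac{1-|a|^2}{|e^{i\theta}-a|^2},\qquad
\int_0^{2\pi}e^{in\theta}P_a\,d\theta=a^n\quad(n\ge0),
\]
with $P_a$ a delta function if $|a|=1$. The manifold $M$ consists of the
states $g(\eta)P_{a(\eta)}(\theta)$ with $a$ measurable and $|a|\le1$. The
flow carries $P_{z(0)}$ to $P_{z(t)}$, where $z$ solves (\ref{eq:ric}).
From now on $a(\eta,t)$ is the solution of (\ref{eq:ric}) with
$a(\eta,0)=0$. We call $F^M=gP_a$ the reduced solution and denote its
order parameters by $r_n^M$.

Weak convergence will mean convergence of the integrals against all
bounded functions $\psi(\theta,\eta)$ that are continuous in $\theta$ and
measurable in $\eta$. Since $g$ is fixed, it suffices to test with
$\psi=e^{in\theta}\phi(\eta)$, $n\ge1$. Every sequence of states has a
subsequence converging weakly to a measure with marginal $g$. A {\it limit
state} is a weak limit of $F(t_j)$ with $t_j\to\infty$. Our two questions
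concern the following properties.

\smallskip\noindent
(P1) For every initial density, $F-F^M\to0$ weakly as $t\to\infty$. In
particular, $r_n-r_n^M\to0$.

\smallskip\noindent
(P2) For every initial density, all limit states lie on $M$.

\smallskip
Property (P1) corresponds to the main result of Ref.~\cite{OA09}. It is
equivalent to saying that any two solutions with the same $g$ become
weakly indistinguishable. It does not imply (P2), because $M$ is not
closed under weak limits.

Smoothness alone cannot give either property. Take $\Omega=\omega$ and
$H=\sqrt{\omega^2-1}$ for $\omega>\omega_0>1$. Every oscillator then has
period $2\pi/\sqrt{\Omega^2-H^2}=2\pi$, and so every solution is periodic.
In this example $|\partial_\omega H|$ exceeds one, though by an
arbitrarily small amount if $\omega_0$ is large, and
$\partial_\omega v$ changes sign with $\theta$. We exclude this behavior
by the following assumption.

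\smallskip\noindent
(A) For almost every $\eta$ there is a function
$b(\theta,\eta,t)\ge0$ such that, for all $\theta$ and $t\ge0$,
\begin{equation}
|v(\theta,\eta+\xi,t)-v(\theta,\eta,t)-\xi b|\le\delta(\eta,\xi)\,|\xi|\,b,
\label{eq:A}
\end{equation}
where $\delta(\eta,\xi)\to0$ as $\xi\to0$.

\smallskip\noindent
Thus $b=\partial_\eta v$, and $b$ is locally integrable in $t$. For
$\Omega=\omega$, assumption (A) holds if, at almost every $\omega$, $H$ is
differentiable in $\omega$ uniformly in $t$ and
$\sup_t|\partial_\omega H|<1$. No bound on $H$ itself is needed. We also
allow $b$ to have zeros, as it does for theta neurons. For (P2) we use a
stronger assumption, which implies (A).

\smallskip\noindent
(B) The derivative $b=\partial_\eta v\ge0$ exists throughout $U$, and each
point of $U$ has a neighborhood in which, for all $\theta$ and $t\geq0$,
\begin{equation}
|b(\theta,\eta',t)-b(\theta,\eta,t)|\le\mu(|\eta'-\eta|)\,b(\theta,\eta,t),
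\label{eq:B}
\end{equation}
with $\mu$ nondecreasing and $\int_0^1\mu(y)\,dy/y<\infty$ (the Dini
condition).

\smallskip
The shear accumulated between neighboring labels is measured by
\begin{equation}
L(\eta,t)=\int_0^t\frac{(1+|a|^2)\,\partial_\eta\Omega
+2\,{\rm Im}(a^*\partial_\eta H)}{1-|a|^2}\,d\tau ,
\label{eq:L}
\end{equation}
whose integrand will be seen to be nonnegative. We shall establish three
statements.

\smallskip\noindent
{\bf (i)} {\it Under (A), property (P1) holds if and only if, for almost
every $\eta$,}
\begin{equation}
L(\eta,\infty)=\infty\quad\text{or}\quad\lim_{t\to\infty}|a(\eta,t)|=1 .
\label{eq:crit}
\end{equation}
{\it Condition (\ref{eq:crit}) holds at $\eta$ if $b\ge\gamma(\eta)>0$. It
also holds if $H(\eta,\cdot)$ is bounded and
$\partial_\eta\Omega\ge\gamma(\eta)>0$.}

\smallskip\noindent
{\bf (ii)} {\it Under (B) and (\ref{eq:crit}), property (P2) holds.}

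\smallskip\noindent
{\bf (iii)} {\it Let $U=\mathbb R$ and $s>1$. Suppose that $b\ge\gamma>0$
and $\|b(\theta,\cdot,t)\|_{C^{s-1}}\le B$ for all $\theta$ and $t$. Then,
for $t\ge1$ and $n\ge1$,}
\begin{equation}
|r_n(t)-r_n^M(t)|\le C\,n\,\|F_0\|\,t^{1-s},
\label{eq:rate}
\end{equation}
{\it where $C$ depends only on $s,\gamma,B$, and}
\[
\|F_0\|=\sum_{j\in\mathbb Z}\int_0^{2\pi}
\|F_0(\theta,\cdot)\|_{C^{s-1}[j-1,j+1]}\,d\theta .
\]

\noindent
Here $C^{k+\alpha}$, with $k\ge0$ an integer and $0<\alpha\le1$, denotes
the bounded functions with $k$ bounded derivatives, the last of which is
H\"older with exponent $\alpha$. The two alternatives in (\ref{eq:crit})
say that the oscillators with label $\eta$ either dephase from their
neighbors or synchronize among themselves.

\section{Demonstration of the main result}
{\it Geometry of the flow.} Let
$w=w_{-1}e^{-i\theta}+w_0+w_1e^{i\theta}$, with complex coefficients that
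may depend on time. Inequalities, real parts and imaginary parts of such
polynomials are understood pointwise for real $\theta$. An orbit of $w$ is
a solution of
\[
\frac{dz}{dt}=X_w(z)\equiv i(w_{-1}+w_0z+w_1z^2),
\]
which for $w=v$ is (\ref{eq:ric}). Define
\begin{align*}
q_w(z)&=\tfrac12w_0(1+|z|^2)+w_1z+w_{-1}z^*,\\
\kappa_w(z)&=2q_w(z)/(1-|z|^2).
\end{align*}
With this notation, $L=\int_0^t\kappa_b(a)\,d\tau$. Let $d$ be the distance
in the hyperbolic metric $2|dz|/(1-|z|^2)$. Then $\kappa_w(0)=w_0$ and
$\kappa_1(z)=\cosh d(0,z)$.

Any $w\ge0$ is a nonnegative combination of polynomials
$|e^{i\theta}-e^{i\varphi}|^2$. For each of these,
$q_w=|X_w|=|z-e^{i\varphi}|^2$, and $1/\kappa_w$ is a positive harmonic
function. Using Harnack's inequality term by term, we have for $w\ge0$
\begin{equation}
|X_w|\le q_w,\qquad \kappa_w(z)\le e^{d(z,z')}\kappa_w(z').
\label{eq:harn}
\end{equation}
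Writing a real polynomial $f$ as $\frac12[(w+f)-(w-f)]$, and treating real
and imaginary parts separately if $f$ is complex, we find that $|f|\le w$
implies
\begin{equation}
|X_f|\le q_w\ \ (f\text{ real}),\qquad |X_f|\le2q_w\ \ (f\text{ complex}).
\label{eq:dom}
\end{equation}

Now let $w$ be complex, with $m={\rm Im}\,w\ge0$. Direct substitution
gives $(1-|z|^2)X_w'+2z^*X_w=2iq_w$. Taking the real part,
\[
\frac{d}{dt}(1-|z|^2)=2q_m(z)+(1-|z|^2)\,{\rm Re}\,X_w'(z).
\]
Hence orbits starting at a point $z_0$ of the open disc remain in it, and
\begin{equation}
\frac{d}{dt}\ln\frac{|\partial z/\partial z_0|}{1-|z|^2}=-\kappa_m(z).
\label{eq:contr}
\end{equation}
For two orbits put
\[
\chi=\frac{|z-z'|^2}{(1-|z|^2)(1-|z'|^2)}=\sinh^2\frac{d(z,z')}{2}.
\]
Since $X_w$ is quadratic, the time derivative of $\ln|z-z'|^2$ is
${\rm Re}[X_w'(z)+X_w'(z')]$, and therefore
\begin{equation}
\frac{d}{dt}\ln\chi=-\kappa_m(z)-\kappa_m(z').
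\label{eq:chi}
\end{equation}
In particular, the flow of a real $w$ is an isometry. If $z'$ is an orbit
of a real $w$, and $z$ is an orbit of $w+f$ that stays in the disc, we may
undo this isometry to obtain
\begin{equation}
d(z,z')\big|_t\le d(z,z')\big|_0+\int_0^t\frac{2|X_f(z)|}{1-|z|^2}\,d\tau .
\label{eq:comp}
\end{equation}

The two sufficient conditions in (i) follow at once. If $b\ge\gamma$, then
$L\ge\gamma t$. Suppose instead that $H$ is bounded and
$\partial_\eta\Omega\ge\gamma$. Then $\kappa_b(a)\ge\gamma e^{-d(0,a)}$ by
(\ref{eq:harn}), while $d(0,a)$ changes at a rate of at most $|H|$ by
(\ref{eq:ric}). Unless $|a|\to1$, there are thus infinitely many disjoint
unit time intervals each contributing at least a fixed amount to $L$.

\smallskip
{\it Reduction of (P1), and necessity of (\ref{eq:crit}).} The integral of
$e^{in\theta}\phi(\eta)$ against $F-F^M$ is a linear functional of $F_0$,
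with norm at most $2\sup|\phi|$ on $L^1$. Products of a kernel
$P_{z_0}(\theta)$, $|z_0|<1$, with the indicator of a compact interval in
$U$ span a dense subspace of $L^1$. For such data the functional is the
integral over that interval of $\phi\,u_t$, where
\begin{equation}
u_t(\eta)=z(\eta,t)^n-a(\eta,t)^n
\label{eq:u}
\end{equation}
and $z$ solves (\ref{eq:ric}) with $z(\eta,0)=z_0$. Since $|u_t|\le2$,
property (P1) is equivalent to
\begin{equation}
\lim_{t\to\infty}\int_Ju_t\,d\eta=0
\label{eq:goal}
\end{equation}
for all $n$, $z_0$ and compact intervals $J\subset U$. Let $d_0$ and
$\chi_0$ be the values of $d$ and $\chi$ for the pair $(z_0,0)$. The pair
$(z,a)$ keeps these values for all time.

Fix a label $\eta$ at which (\ref{eq:A}) holds. For small real $\xi$ we
have $|v(\eta+\xi)-v(\eta)|\le2|\xi|b$. Regarding $z(\eta,\cdot)$ as a
perturbed orbit of $v(\eta+\xi)$, we get from (\ref{eq:harn}),
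(\ref{eq:dom}) and (\ref{eq:comp})
\begin{equation}
d\big(z(\eta+\xi,t),z(\eta,t)\big)\le2|\xi|e^{d_0}L(\eta,t),
\label{eq:lip}
\end{equation}
and likewise for $a$. Suppose that both alternatives in (\ref{eq:crit})
fail at $\eta$, and take $n=1$, $z_0=1/2$. Along some sequence
$t_j\to\infty$, the points $a$ and $z$ converge to distinct points of the
open disc, so $u_{t_j}(\eta)\to u_*\ne0$. As $L$ is bounded,
(\ref{eq:lip}) shows that $|u_{t_j}-u_*|\le|u_*|/2$ on a fixed interval
about $\eta$ for all large $j$. Thus (\ref{eq:goal}) fails, which proves
necessity.

\smallskip
{\it Sufficiency of (\ref{eq:crit}).} Let $\varepsilon,\ell_0>0$, and let
$\eta$ satisfy (\ref{eq:A}) and (\ref{eq:crit}). We claim that for every
sufficiently large $t$ there is an $\ell\in(0,\ell_0)$ with
\begin{equation}
\left|\int_0^\ell u_t(\eta+\xi)\,d\xi\right|<\varepsilon\ell .
\label{eq:claim}
\end{equation}
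If $|a|\to1$, then $u_t(\eta)\to0$, because
$|z-a|^2\le\chi_0(1-|a|^2)$. By (\ref{eq:lip}), $u_t$ is continuous at
$\eta$, and the claim follows by taking $\ell$ small.

If $L\to\infty$, we take $\ell=R/L(\eta,t)$ with $R$ a large constant, and
compare the true system with its linearization in the label. Let $\hat z$
and $\hat a$ be the orbits of $v(\eta)+\xi b(\eta)$ starting at $z_0$ and
$0$, and let $\hat u(\xi)=\hat z^n-\hat a^n$ at time $t$. The function
$\hat u$ is holomorphic for ${\rm Im}\,\xi>0$ and continuous up to the real
axis. Put $\Lambda=\int_0^t\kappa_b(\hat a)\,d\tau$. By (\ref{eq:comp}),
$d(\hat a,a)\le|\xi|\Lambda$. Then (\ref{eq:harn}) gives
$e^{|\xi|\Lambda}\,d\Lambda/dt\ge dL/dt$, so that
\[
e^{|\xi|\Lambda}\ge1+|\xi|L .
\]
By (\ref{eq:chi}) with $m=b\,{\rm Im}\,\xi$, the pair $(\hat z,\hat a)$
has $\chi\le\chi_0\exp(-\Lambda\,{\rm Im}\,\xi)$. Since
$|\hat u|\le n\sqrt\chi$, it follows that
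\[
|\hat u(\xi)|\le n\sqrt{\chi_0}\,(1+|\xi|L)^{-{\rm Im}\,\xi/(2|\xi|)} .
\]
We deform the segment $[0,\ell]$ into the segment from $0$ to $i\ell$,
followed by the quarter circle from $i\ell$ to $\ell$. Using
$\sin\varphi\ge2\varphi/\pi$ on the arc, we obtain
\begin{equation}
\frac1\ell\left|\int_0^\ell\hat u\,d\xi\right|\le n\sqrt{\chi_0}
\left[\frac{2}{\sqrt R}+\frac{\pi}{\ln(1+R)}\right].
\label{eq:model}
\end{equation}
We fix $R$ so that the right side is less than $\varepsilon/2$.

It remains to bound the error of linearization for real
$0\le\xi\le\ell$. The field $v(\eta)+\xi b$ is now real, and
$a(\eta,\cdot)$ is an orbit of this field perturbed by $-\xi b$. Hence
(\ref{eq:comp}) gives $d(\hat z,a)\le d_0+R$ at all times up to $t$, and so
$\kappa_b(\hat z)\le e^{d_0+R}\kappa_b(a)$. Next, by (\ref{eq:A}), $\hat z$
is an orbit of $v(\eta+\xi)$ perturbed by a real polynomial of modulus at
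most $\delta\xi b$. A second use of (\ref{eq:comp}) gives
\[
d\big(z(\eta+\xi,t),\hat z\big)\le\delta(\eta,\xi)\,R\,e^{d_0+R},
\]
and the same bound holds for $a$ and $\hat a$. Euclidean distances are at
most half the hyperbolic ones, so
$|u_t(\eta+\xi)-\hat u(\xi)|\le n\delta Re^{d_0+R}$. As $t\to\infty$ we
have $\ell\to0$, and this bound tends to zero uniformly for
$0<\xi\le\ell$. Together with (\ref{eq:model}), this proves the claim.

We now assemble the short intervals. Take $\ell_0$ smaller than the
distance from $J$ to the complement of $U$. Let $G_t$ be the set of
$\eta\in J$ for which (\ref{eq:claim}) holds with some $\ell<\ell_0$. For
each $\ell$ that inequality is an open condition on $\eta$, so $G_t$ is
open in $J$. By the claim and dominated convergence, $|J\setminus G_t|\to0$.
For large $t$ choose a compact $E\subset G_t$ with
$|J\setminus E|<\varepsilon$. By compactness, finitely many values of
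$\ell$ serve all points of $E$.

Starting at the leftmost point $\eta$ of $E$, lay down its interval
$[\eta,\eta+\ell)$, move to the leftmost point of $E$ not yet covered, and
repeat. After finitely many steps we have disjoint intervals that cover
$E$ and extend at most $\ell_0$ beyond $J$. Therefore
\[
\left|\int_Ju_t\,d\eta\right|\le\varepsilon(|J|+\ell_0)+2\varepsilon+2\ell_0 .
\]
Since $\varepsilon$ and $\ell_0$ are arbitrary, (\ref{eq:goal}) follows.
This completes the proof of (i).

\smallskip
{\it An almost holomorphic extension.} For (ii) and (iii) we need complex
labels $\zeta=x+iy$. Fix an integer $N\ge2$, with $N\ge s$ in case (iii).
Choose a smooth complex function $k$, supported in $[-1,1]$, with
$\int\sigma^jk(\sigma)\,d\sigma=i^j$ for $0\le j\le N$. For a function $f$
of the label, set
\[
\tilde f(x+iy)=\int f(x+y\sigma)k(\sigma)\,d\sigma .
\]
With $\bar\partial=\frac12(\partial_x+i\partial_y)$, we have for $y>0$
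\begin{align}
\bar\partial\tilde f&=\frac12\int f'(x+y\sigma)(1+i\sigma)k\,d\sigma
\label{eq:dbar1}\\
&=-\frac1{2y}\int f(x+y\sigma)\,[(1+i\sigma)k]'\,d\sigma ,
\label{eq:dbar2}
\end{align}
where the second form requires only that $f$ be continuous. The moments of
$(1+i\sigma)k$ vanish up to order $N-1$, and those of its derivative up to
order $N$.

Assume (B), and work in a small rectangle $0\le y\le y_1$ over one of the
neighborhoods in (\ref{eq:B}). We have $\int{\rm Im}\,k\,d\sigma=0$ and
$\int\sigma\,{\rm Im}\,k\,d\sigma=1$. Hence $m={\rm Im}\,\tilde v$
satisfies $|m-yb(x)|\le Cy\mu(y)b(x)$. Also, (\ref{eq:dbar1}) gives
$|\bar\partial\tilde v|\le C\mu(y)b(x)$. For $y_1$ small, therefore,
\begin{equation}
m\ge\tfrac12yb(x),\qquad|\bar\partial\tilde v|\le\beta(y)\,m,
\label{eq:ext}
\end{equation}
with $\beta(y)=C\mu(y)/y$, which is integrable.

Consider an orbit $z_t(\zeta)$ of $\tilde v(\zeta)$ that starts, at any
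time $t_0$, from a point of the open disc independent of $\zeta$. It is
$C^1$ in $\zeta$ for $y>0$ and continuous up to $y=0$. Since $X_w$ is
complex linear in $w$, variation of constants gives
\[
\bar\partial z_t=\int_{t_0}^t\frac{\partial z_t}{\partial z_\tau}\,
X_{\bar\partial\tilde v}(z_\tau)\,d\tau .
\]
Using (\ref{eq:dom}), (\ref{eq:contr}) and (\ref{eq:ext}), we find
\begin{equation}
\frac{|\bar\partial z_t|}{1-|z_t|^2}\le\beta\int_{t_0}^t\kappa_m
\exp\Big(-\!\int_\tau^t\kappa_m\Big)d\tau\le\beta(y).
\label{eq:key}
\end{equation}
The important feature of (\ref{eq:key}) is that it is uniform in time. The
flow contracts at least in proportion to the rate at which the failure of
analyticity is injected.

\smallskip
{\it Limit states.} Let $\zeta_0=x_0+iy_0$. We apply the Cauchy--Pompeiu
formula to $a(\zeta,t)^n$ on the rectangle $|x-x_0|<y_1$, $0<y<y_1$, with
the kernel
\[
K(\zeta)=\frac{y_0}{\pi(\zeta-\zeta_0)(\zeta-\zeta_0^*)} .
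\]
On the real axis $K$ is the Poisson kernel of the half plane, and on the
other three sides it is $O(y_0)$. Write
$\langle f\rangle=\int_{x_0-y_1}^{x_0+y_1}Kf\,dx$. Using
$|\zeta-\zeta_0^*|\ge(y+y_0)^{1/2}|\zeta-\zeta_0|^{1/2}$, we have
\[
\int|K(x+iy)|\,dx\le Cy_0\,|y^2-y_0^2|^{-1/2}.
\]
With (\ref{eq:key}), this yields
$|a(\zeta_0,t)^n-\langle a^n\rangle|\le n\,\mathcal E(y_0)$ for all $t$,
where
\[
\mathcal E(y_0)=Cy_0+C\int_0^{y_1}\frac{y_0\,\beta(y)\,dy}{|y^2-y_0^2|^{1/2}} .
\]
The range $|y-y_0|\le y_0/2$ contributes $O(\mu(2y_0))$. Elsewhere the
factor multiplying $\beta$ is bounded and tends to zero with $y_0$. Since
$\beta$ is integrable, $\mathcal E(y_0)\to0$ as $y_0\to0$. Comparing with
the case $n=1$,
\begin{equation}
\left|\langle a^n\rangle-\langle a\rangle^n\right|\le2n\,\mathcal E(y_0)
\qquad\text{for all }t .
\label{eq:mult}
\end{equation}

Now let $F(t_j)$ converge weakly, with $t_j\to\infty$. By (i), $F^M(t_j)$
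has the same limit. Passing to a subsequence, we may assume that each
$a(\cdot,t_j)^n$ converges weak-$*$ in $L^\infty$ to a function $c_n$. The
$n$th angular moment of the limit state is then $gc_n$. Inequality
(\ref{eq:mult}) passes to the limit and gives
$|\langle c_n\rangle-\langle c_1\rangle^n|\le2n\,\mathcal E(y_0)$. Letting
$y_0\to0$ at a common Lebesgue point $x_0$ of the $c_n$, we obtain
$c_n=c_1^n$ almost everywhere. The limit state is thus $gP_{c_1}$, which
proves (ii).

\smallskip
{\it Rate of convergence.} Under the assumptions of (iii), Taylor's formula
and (\ref{eq:dbar1}) show that (\ref{eq:ext}) holds for all real $x$, with
$\beta=Cy^{s-2}$ and with $y_1\le1$ depending only on $s,\gamma,B$. In
particular $m\ge\gamma y/2$. Let $z_t$ and $a_t$ be the orbits of
$\tilde v(\zeta)$ from $z_0$ and $0$, and let $d=d(z_t,a_t)$. The triangle
inequality and convexity give
\[
\cosh d(0,z_t)+\cosh d(0,a_t)\ge2\cosh(d/2).
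\]
Thus (\ref{eq:chi}) implies $\dot d\le-\gamma y\sinh(d/2)$, which
integrates to $\tanh(d/4)\le e^{-\gamma yt/2}$. Hence, for all $|z_0|<1$,
\begin{equation}
\tanh(d/2)\le2e^{-\gamma yt/2},\qquad|u_t|\le4ne^{-\gamma yt/2}.
\label{eq:small}
\end{equation}

To estimate $\bar\partial u_t$, we split the evolution at time $t/2$. Let
$\Phi(\zeta,\cdot)$ be the flow map from $t/2$ to $t$, and put
$\Gamma=\bar\partial(\Phi^n)$, the derivative being taken at fixed starting
point. Then
\[
\bar\partial(z_t^n)=\Gamma(z_{t/2})
+nz_t^{n-1}\frac{\partial z_t}{\partial z_{t/2}}\,\bar\partial z_{t/2},
\]
and similarly for $a_t$. By (\ref{eq:contr}) and (\ref{eq:key}), the last
term has modulus at most $n\beta e^{-\gamma yt/4}$. The function $\Gamma$
is holomorphic in the starting point, and $|\Gamma|\le n\beta$ by
(\ref{eq:key}). The Schwarz--Pick lemma and (\ref{eq:small}) therefore give
$|\Gamma(z_{t/2})-\Gamma(a_{t/2})|\le4n\beta e^{-\gamma yt/4}$. Altogether,
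\[
|\bar\partial u_t|\le Cn\,y^{s-2}e^{-\gamma yt/4}.
\]

Let $\phi\in C^{s-1}$ be supported in an interval of length two. By
(\ref{eq:dbar2}), $|\bar\partial\tilde\phi|\le Cy^{s-2}\|\phi\|_{C^{s-1}}$.
Stokes' theorem gives
\[
\int\phi u_t\,dx=\int_{y=y_1}\tilde\phi u_t\,dx
+2i\iint_{0<y<y_1}\bar\partial(\tilde\phi u_t)\,dx\,dy .
\]
The first term is exponentially small. The second is bounded by a multiple
of $\int_0^\infty y^{s-2}e^{-\gamma yt/4}dy$. Thus
\begin{equation}
\left|\int\phi u_t\,d\eta\right|\le Cn\,\|\phi\|_{C^{s-1}}\,t^{1-s}.
\label{eq:phi}
\end{equation}
This bound is uniform in $z_0$, and so extends by continuity to
$z_0=e^{i\theta}$. With that choice of $z_0$,
$r_n-r_n^M=\iint F_0(\theta,\eta)u_t\,d\eta\,d\theta$. We split
$F_0(\theta,\cdot)$ by a smooth partition of unity subordinate to the
intervals $(j-1,j+1)$, apply (\ref{eq:phi}) to each piece, and integrate
over $\theta$. This gives (\ref{eq:rate}) and completes the demonstration.

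\section{Discussion}
We first show that the smoothness assumptions cannot be relaxed. Take
$\Omega=\omega$, and let $H$ vanish except on a sequence of disjoint time
intervals. On each of these let
$H=h(t)p(\omega)e^{i\omega(t+\tau_0)}$, where $h$ and $p$ are real,
$\tau_0$ is constant, and $h$ integrates to zero. The substitution
$z=e^{i\omega(t+\tau_0)}Z$ turns (\ref{eq:ric}) into
$\dot Z=hp(1-Z^2)/2$. Each completed interval thus leaves $e^{-i\omega t}z$
unchanged, while during an interval
\begin{equation}
z=e^{i\omega t}\,\frac{z_0+Ae^{i\omega\tau_0}}{1+Az_0e^{-i\omega\tau_0}},
\qquad A=\tanh\Big(\frac p2\int^th\Big).
\label{eq:exact}
\end{equation}

For the first example, fix $s\ge1$ and $0<h_0\le1/5$. For each $T=4^j$,
$j\ge1$, take $p=1$ and $\tau_0=T$, with $h=h_0T^{-s}$ on $[T/2,T)$ and
$h=-h_0T^{-s}$ on $[T,3T/2)$. Then $|\partial_\omega H|\le5h_0/2$, so that
$b\ge1/2$. If $s>1$, $b$ is also bounded in $C^{s-1}$. At $t=T$, writing
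$Y=e^{i\omega T}$, we have
\[
z=\frac{Y(z_0+AY)}{1+Az_0/Y},\quad a=AY^2,\quad
A=\tanh\frac{h_0T^{1-s}}{4}.
\]
Let $F_0=g(\omega)P_{z_0}(\theta)$, where $0<|z_0|<1$ and $g$ is a centered
Lorentzian of width $\Delta$. Then $\|F_0\|<\infty$ and
$\int gY^l\,d\omega=e^{-|l|\Delta T}$ for integer $l$. Expanding in powers
of $Y$,
\begin{equation}
r_1(T)-r_1^M(T)=-A(1-A^2)z_0^2+O(e^{-\Delta T}).
\label{eq:echo}
\end{equation}
For $s>1$ this is of order $T^{1-s}$, so the exponent in (\ref{eq:rate}) is
optimal. For $s=1$ it does not decay at all. Thus (A) cannot be replaced
by a Lipschitz bound on $H$, however small the constant, even for a
Lorentzian $g$. The recurring pulses (\ref{eq:echo}) are echoes, akin to
those of Ref.~\cite{Echo}, and they are strong enough to defeat the
attraction.

For the second example, let $\mu$ be any concave nondecreasing function
with $\mu(0+)=0$ and $\int_0^1\mu(y)\,dy/y=\infty$. Choose
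$\lambda_j\to\infty$ with $\mu(1/\lambda_j)\le2$. On an interval centered
at $T_j$, take $p=\cos\lambda_j\omega$, $\tau_0=-T_j$, and
\[
h(T_j-\tau)=-h(T_j+\tau)=\frac{\mu(1/\tau)}{8\tau},\qquad
\lambda_j\le\tau\le\lambda_j',
\]
with $h=0$ otherwise. Because the Dini integral diverges, we can choose
$\lambda_j'$ so that $h$ has integral $2$ over the first half of the
interval. The $T_j$ are then taken large enough to make the intervals
disjoint. As a function of $\omega$, $H$ contains only frequencies of
modulus at most $2\tau$. Hence
\[
|\partial_\omega H|\le\tfrac14\mu(1/\tau),\qquad
|\partial_\omega^2H|\le\tfrac12\tau\mu(1/\tau).
\]
We use the first bound for $|\omega-\omega'|\ge1/\tau$, and the second,
together with concavity, for $|\omega-\omega'|\le1/\tau$. It follows that
$b\ge1/2$ and that (\ref{eq:B}) holds with this $\mu$. By (i), property
(P1) holds. On the other hand, (\ref{eq:exact}) gives
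$a(\omega,T_j)=\tanh\cos\lambda_j\omega$. The weak limits of $a$ and $a^2$
are $0$ and a positive constant, respectively. Thus {\it every} initial
density has a limit state off $M$. The Dini condition is therefore the
exact threshold for (P2) among concave moduli of continuity.

We next apply our results to self-consistent problems. For theta neurons
\cite{Luke,MPR}, let
\[
v=1-\cos\theta+(1+\cos\theta)\,[I_0(\eta)+I_1(\eta)S(t)],
\]
where $S\ge0$ is a bounded synaptic activity. Suppose that the
excitability $I_0$ and the synaptic weight $I_1$ are nondecreasing, with
$I_0'>0$ almost everywhere. Monotone functions are differentiable almost
everywhere, so (A) holds with $b=(1+\cos\theta)(I_0'+I_1'S)$. Also $H$ is
bounded in time and $\partial_\eta\Omega\ge I_0'$. Hence (P1) holds for
every $g$ and every coupling strength. If $I_0'>0$ everywhere and
$I_0',I_1'$ are locally H\"older, then (P2) holds as well.

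For a network with correlated frequencies and couplings, let
$\Omega=\omega(\eta)$ and
\[
H(\eta,t)=\iint W(\eta,\eta')e^{i\theta}F(\theta,\eta',t)\,d\theta\,d\eta'.
\]
Suppose that $W$ is bounded, that $\omega'$ and $\partial_\eta W$ are
H\"older in $\eta$ (uniformly in $\eta'$), and that
$\omega'(\eta)>\int|\partial_\eta W|\,g(\eta')\,d\eta'$. Then (B) and
(\ref{eq:crit}) hold along every solution. Moreover, the integrals of $F$
against $e^{in\theta}\phi(\eta)$, with $\phi$ of compact support, are
uniformly Lipschitz in time. Any sequence $t_j\to\infty$ thus has a
subsequence along which $F(t_j+t)$ converges weakly for every real $t$.
The fields $H(\eta,t_j+t)$ then converge boundedly. So, for each $\eta$,
the flow maps converge uniformly in $\theta$, and the limit is again a
solution. By (ii) it lies on $M$ at all times. Consequently, {\it every
limit set of the full system consists of complete orbits of the reduced
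system}.

Monotonicity can be dropped when the forcing settles down. Suppose that
$\partial_\eta v$ is equicontinuous in $\eta$, and that $v$ and
$\partial_\eta v$ converge, locally uniformly, to a steady $v_\infty$ and
its derivative. Put $D=\Omega_\infty^2-|H_\infty|^2$. Then (P1) holds
provided only that $D'\ne0$ for almost every $\eta$ with $D\ge0$. To see
this, note that (P1) can be checked on small intervals of labels. It is
unaffected by a shift of the time origin, or by a M\"obius change of phase
depending only on $\eta$. Up to a null set, there are two cases.

Where $D>0$ and $D'\ne0$, the field $X_{v_\infty}$ has a zero in the open
disc that is $C^1$ in $\eta$. Moving this zero to the origin turns
$v_\infty$ into $\pm\sqrt D$. At late times the transformed velocity has an
$\eta$-derivative of one sign, bounded away from zero, and (i) applies
(with $\eta$ replaced by $-\eta$ if necessary). Where $D<0$, a small arc
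about the stable phase of $v_\infty$ is, at late times, mapped into itself
and exponentially contracted. The derivative of the flow map on the circle
is at least $(1-|a|)/(1+|a|)$, so $|a|\to1$ and $u_t\to0$. This makes
rigorous the dephasing argument of Ref.~\cite{PR}. The example of Sec.~II,
for which $D\equiv1$, shows that a condition on $D'$ is needed.

Finally, we note what has not been shown. Our results give no general
criterion when $\partial_\eta v$ changes sign and the forcing remains
unsteady, as may happen in the strongly coupled networks of
Refs.~\cite{GG,Zhang}. Also, (ii) locates the limit states of the full
system, but does not assert that a state stable within $M$ is stable to
all perturbations off $M$.

\end{document}
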